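\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ipc}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Transport bounds for the div-grad model]{A Short Proof of Transport Bounds for One-Dimensional Divergence-Type Random Jacobi Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the power-law bounds of Li, Wang and Zhang for the position moments of the random divergence--gradient operator on $\Z$, with better exponents. For $q>1$, the time-averaged $q$-th moment is at least $cT^{(q-1)/2}$ for every uniformly elliptic sequence of coefficients. For $q\ge1$ and nonconstant i.i.d.\ coefficients, its expectation is at most $CT^{q-1/4}(\log T)^q$. The lower bound follows from a conservation law. The upper bound follows from an elementary norm estimate for one operator on $L^2(\C)$. The proof does not use Lyapunov exponents, the density of states, Pr\"ufer variables or large deviations.
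\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Main Results}

Disorder in one dimension typically produces Anderson localization \cite{anderson}, that is, pure point spectrum with exponentially decaying eigenfunctions. A wave packet can nevertheless spread if the localization length diverges at some energy. This happens in the random dimer model \cite{JSS,JS}. It also happens, at the bottom of the spectrum, for the \emph{div-grad model}
\begin{align}\label{eqn:H}
 (H_\omega\phi)_n=a_n(\phi_n-\phi_{n-1})-a_{n+1}(\phi_{n+1}-\phi_n),\qquad \phi\in\ell^2(\Z).
\end{align}
Here the $a_n=a_n(\omega)$ are i.i.d.\ random variables that are not almost surely constant, and
\begin{align}\label{eqn:elliptic}
 0<a_-\le a_n\le a_+<\infty\qquad\text{for all } n\in\Z
\end{align}
almost surely. Their distribution is otherwise arbitrary; it may be Bernoulli. Spectral localization for this model goes back to Delyon, Kunz and Souillard \cite{DKS}.

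Let $\psi_t=e^{-itH_\omega}\delta_0$. The time-averaged position distribution and its moments are
\begin{align}\label{eqn:M}
 P_T(n)=\frac1T\int_0^\infty e^{-t/T}|\psi_t(n)|^2\,dt,\qquad M_T^q=\sum_{n\in\Z}|n|^qP_T(n).
\end{align}
We prove the following bounds.

\begin{theorem}\label{thm:main}
Let $H_\omega$ be as above.
\begin{enumerate}
\item For $q>1$ there is $c=c(q,a_-)>0$ such that, for every sequence satisfying \eqref{eqn:elliptic} and every $T\ge144/a_-$,
\begin{align}\label{eqn:lower}
 M_T^q\ge c\,T^{\frac{q-1}{2}}.
\end{align}
\item For $q\ge1$ there is $C>0$ such that, for every $T\ge2$,
\begin{align}\label{eqn:upper}
 \E M_T^q\le C\,T^{q-\frac14}(\log T)^q.
\end{align}
\end{enumerate}
\end{theorem}

Taking logarithms gives the main theorem of Li, Wang and Zhang, together with their almost sure bound.

\begin{corollary}[{\cite[Theorems 1.1 and 1.2]{LWZ}}]
For $q\ge4$ and $q\ge1$, respectively,
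\[
 \liminf_{T\to\infty}\frac{\log\E M_T^q}{q\log T}\ge\frac12-\frac2q,
 \qquad
 \limsup_{T\to\infty}\frac{\log\E M_T^q}{q\log T}\le1-\frac1{5q}.
\]
For $q\ge\frac{11}{2}$, almost surely, $\liminf_{T\to\infty}\frac{\log M_T^q}{q\log T}\ge\frac25-\frac{11}{5q}$.
\end{corollary}

Indeed, Theorem~\ref{thm:main} gives $\frac12-\frac1{2q}$ for both lower limits and $1-\frac1{4q}$ for the upper limit. We do not claim that these exponents are optimal.

The proof in \cite{LWZ} starts from the small-energy asymptotics of the Lyapunov exponent and the integrated density of states \cite{PF}. It derives large deviation estimates for transfer matrices from modified Pr\"ufer variables, and bootstraps them, following Jitomirskaya and Schulz-Baldes \cite{JS}, over several regions of energy and distance. The same authors have since applied the Pr\"ufer method to coefficients generated by the doubling map \cite{LWZ2}.

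The key ingredient here is a single estimate on the Green's function, Theorem~\ref{thm:green}, which treats all energies at once. The tail of the Green's function can be written exactly in terms of the derivative of a random M\"obius map. The average of this derivative is governed by a power of an operator $\Pi$ on $L^2(\C)$, and $\|\Pi^2\|<1$ with an explicit gap. The reason for the gap is that a function which is nearly invariant under a translation has little mass in a given disc, while the M\"obius map sends the exterior of a large disc into that disc.

\begin{remark}
Several of the ideas are borrowed. The operator $\Pi$ is a convolution followed by a unitary change of variables, and we estimate its square. This is the scheme of Kunz and Souillard \cite{KS}, who work on $L^2(\R)$ with absolutely continuous distributions; see \cite{Damanik} for an exposition. Norm bounds for averaged unitary representations go back to Furstenberg \cite{Furstenberg}, and quantitative ones for Bernoulli potentials are due to Shubin, Vakilian and Wolff \cite{SVW}. Working on $L^2(\C)$ lets us treat complex energies directly and pass to pointwise bounds by the mean value inequality. Lemma~\ref{lem:riccati} is a form of a classical identity of Weyl theory. The passage from Green's functions to moments follows \cite{KKL,DT,JS}, and the Poisson kernel comparison in Lemma~\ref{lem:low} is the one in \cite[Appendix E]{LWZ}. The lower bound adapts Nash's moment argument for the heat equation \cite{Nash}. No result of these papers is used below.
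\end{remark}

Section~\ref{sec:basic} collects elementary deterministic facts. Section~\ref{sec:green} proves the estimate on the Green's function. The two parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}, the first using only Section~\ref{sec:basic}.

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $q$, $a_\pm$ and the law of $a_0$. We abbreviate $H=H_\omega$, and set $\C_+=\{w:\im w>0\}$ and $D_r=\{w\in\C:|w|\le r\}$. Integrals over subsets of $\C$ are taken with respect to area.

\section{Basic Facts on Div-Grad Operators}\label{sec:basic}

In this section we assume only \eqref{eqn:elliptic}. With $(\nabla\phi)_n=\phi_n-\phi_{n-1}$, summation by parts gives $\ipc{\phi}{H\phi}=\sum_na_n|(\nabla\phi)_n|^2$. Hence $0\le H\le4a_+$.

For $z=E+i\eta\in\C_+$, the Green's function is
\begin{align}\label{eqn:g}
 g^z=(H-z)^{-1}\delta_0=i\int_0^\infty e^{izt}\psi_t\,dt .
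\end{align}
It satisfies $\|g^z\|\le1/d(z)$, where $d(z)=\dist(z,[0,4a_+])$. Pairing $(H-z)g^z=\delta_0$ with $g^z$ and separating real and imaginary parts, we get
\begin{align}\label{eqn:energy}
 \im g^z_0=\eta\|g^z\|^2>0,\qquad \re g^z_0=\ipc{g^z}{Hg^z}-E\|g^z\|^2 .
\end{align}
Plancherel's theorem applied to \eqref{eqn:g} gives
\begin{align}\label{eqn:parseval}
 P_T(n)=\frac{\eta}{\pi}\int_\R|g_n^{E+i\eta}|^2\,dE,\qquad \eta=\frac1{2T}.
\end{align}

The first lemma bounds the weight of low energies.

\begin{lemma}\label{lem:low}
For all $\lambda,\eta>0$,
\begin{align}\label{eqn:low}
 |g_0^{i\lambda}|\le\frac1{\sqrt{a_-\lambda}},\qquad
 \frac\eta\pi\int_{-\lambda}^{\lambda}\|g^{E+i\eta}\|^2\,dE\le2\sqrt{\frac{\lambda}{a_-}}.
\end{align}
\end{lemma}

\begin{proof}
Let $g=g^{i\lambda}$. By \eqref{eqn:energy}, both $\lambda\|g\|^2$ and $a_-\|\nabla g\|^2$ are at most $|g_0|$. Since $g_n\to0$ as $n\to\pm\infty$,
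\[
 |g_0|^2\le\frac12\sum_n\big||g_n|^2-|g_{n-1}|^2\big|\le\|g\|\,\|\nabla g\|\le\frac{|g_0|}{\sqrt{a_-\lambda}}.
\]
This is the first bound. For the second, apply the Poisson formula to the bounded positive harmonic function $\zeta\mapsto\im g_0^{\zeta+i\eta}$ on $\C_+$, and use \eqref{eqn:energy}:
\[
 \frac1{\sqrt{a_-\lambda}}\ge\im g_0^{i(\lambda+\eta)}
 =\frac1\pi\int_\R\frac{\lambda\,\im g_0^{E+i\eta}}{E^2+\lambda^2}\,dE
 \ge\frac{1}{2\lambda}\cdot\frac\eta\pi\int_{-\lambda}^\lambda\|g^{E+i\eta}\|^2\,dE.\qedhere
\]
\end{proof}

The second lemma is the usual ballistic bound.

\begin{lemma}\label{lem:ballistic}
Let $K=1+4ea_+$. Then $P_T(n)\le2e^{-|n|/(2KT)}$ for all $T\ge1$ and $n\in\Z$.
\end{lemma}

\begin{proof}
Since $\ipc{\delta_n}{H^k\delta_0}=0$ for $k<|n|$, we have $|\psi_t(n)|\le\sum_{k\ge|n|}(4a_+t)^k/k!\le e^{Kt-|n|}$. Also $|\psi_t(n)|\le1$, so
\[
 |\psi_t(n)|^2\le|\psi_t(n)|^{1/(2KT)}\le e^{t/(2T)}e^{-|n|/(2KT)}.
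\]
Insert this in \eqref{eqn:M}.
\end{proof}

\section{Upper Bounds on the Green's Function}\label{sec:green}

The aim of this section is the following estimate, which is the only step of the proof that uses the randomness.

\begin{theorem}\label{thm:green}
There is $c_0>0$ such that, for all $z=E+i\eta$ with $E\in\R$ and $0<\eta\le1$, and all integers $n\ge1$,
\begin{align}\label{eqn:green}
 \eta\,\E\sum_{|m|>n}|g^z_m|^2\lesssim\frac{1}{\eta\,d(z)^2}\exp\big(-c_0\min(|z|,1)^2\,n\big).
\end{align}
\end{theorem}

Fix $z$ and write $g=g^z$. Put $b_n=1/a_n$, $b_+=1/a_-$ and $v_n=a_n(g_n-g_{n-1})$. Define the M\"obius maps
\[
 \varphi(w)=\frac{w}{1-zw}=\frac{-1}{z-w^{-1}},\qquad \varphi_n(w)=b_n+\varphi(w),\qquad \Phi_n=\varphi_1\circ\dots\circ\varphi_n .
\]
If $w\in\C_+$, then $\im(z-w^{-1})>\eta$, so $\varphi(w)\in\C_+$ and $|\varphi(w)|<1/\eta$. Hence $\Phi_n$ is holomorphic on $\C_+$, and
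\begin{align}\label{eqn:range}
 \Phi_n(\C_+)\subset D_R,\qquad R=b_++\eta^{-1}\lesssim\eta^{-1}.
\end{align}
On $L^2(\C)$, define
\[
 (Sf)(w)=\E f(w+b_0),\qquad (Vf)(w)=|\varphi'(w)|\,f(\varphi(w)),\qquad \Pi=VS .
\]
The operator $S$ is a contraction. The operator $V$ is unitary, because $\varphi$ is a bijection of the Riemann sphere with Jacobian $|\varphi'|^2$. We have $\Pi f=\E\big[|\varphi_1'|\,f\circ\varphi_1\big]$, so the chain rule and independence give
\begin{align}\label{eqn:power}
 \Pi^nf=\E\big[\,|\Phi_n'|\,f\circ\Phi_n\big].
\end{align}

Theorem~\ref{thm:green} rests on two lemmas.

\begin{lemma}\label{lem:riccati}
For each $n\ge1$ there is a point $w_n\in\C_+$, depending only on $z$ and $(a_j)_{j>n}$, such that
\begin{align}\label{eqn:riccati}
 \eta\sum_{m>n}|g_m|^2=|v_1|^2\,(\im w_n)\,|\Phi_n'(w_n)| .
\end{align}
\end{lemma}

\begin{lemma}\label{lem:gap}
There is $c_1\in(0,1)$, independent of $z$, such that $\|\Pi^2\|^2\le1-c_1\min(|z|,1)^2$.
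\end{lemma}

We deduce the theorem first, and prove the lemmas in the two subsections that follow.

\begin{proof}[Proof of Theorem~\ref{thm:green}]
Fix $w\in\C_+$, and let $B\subset\C_+$ be the open disc with center $w$ and radius $y=\im w$. By \eqref{eqn:range} and \eqref{eqn:power}, $\E|\Phi_n'|=\Pi^n\mathbf 1_{D_R}$ on $B$. The mean value inequality for the holomorphic function $\Phi_n'$, followed by Cauchy--Schwarz, gives
\[
 y\,\E|\Phi_n'(w)|\le\frac1{\pi y}\int_B\Pi^n\mathbf 1_{D_R}
 \le\frac1{\pi y}\,\|\mathbf 1_B\|\,\|\Pi^n\|\,\|\mathbf 1_{D_R}\|=R\,\|\Pi^n\| .
\]
The right side does not depend on $w$. Since $w_n$ is independent of $\Phi_n$, conditioning on $(a_j)_{j>n}$ yields
\[
 \E\big[(\im w_n)\,|\Phi_n'(w_n)|\big]\le R\,\|\Pi^n\|.
\]
Moreover, $|v_1|\le2a_+\|g\|\le2a_+/d(z)$ deterministically. By Lemmas~\ref{lem:riccati} and~\ref{lem:gap}, and since $\|\Pi\|\le1$,
\[
 \eta\,\E\sum_{m>n}|g_m|^2\le\frac{4a_+^2R}{d(z)^2}\,\|\Pi^2\|^{\lfloor n/2\rfloor}
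 \lesssim\frac1{\eta\,d(z)^2}\exp\Big(-\frac{c_1}4\min(|z|,1)^2\,n\Big).
\]
Reflecting the lattice about $0$ replaces $(a_j)$ by $(a_{1-j})$, which has the same law. So the sum over $m<-n$ obeys the same bound.
\end{proof}

\subsection{Riccati variables and the proof of Lemma~\ref{lem:riccati}}
At the sites $m\ge1$, the equation $(H-z)g=\delta_0$ reads
\begin{align}\label{eqn:system}
 v_m-v_{m+1}=zg_m .
\end{align}
Let $n\ge0$. Multiplying by $\overline{g_m}$ and summing by parts over $m>n$ gives
\[
 z\sum_{m>n}|g_m|^2=\overline{g_n}\,v_{n+1}+\sum_{m>n}a_m|g_m-g_{m-1}|^2 .
\]
The sum on the left is positive. Otherwise $g$ would vanish beyond $n$, and \eqref{eqn:system} would force $g_n=\dots=g_0=0$, contrary to \eqref{eqn:energy}. Taking imaginary parts shows that $g_n$ and $v_{n+1}$ are nonzero, and that $w_n:=-g_n/v_{n+1}$ satisfies
\begin{align}\label{eqn:flux}
 0<\eta\sum_{m>n}|g_m|^2=|v_{n+1}|^2\im w_n .
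\end{align}

For $m\ge1$, \eqref{eqn:system} says that $v_m=(1-zw_m)v_{m+1}$. Together with $g_{m-1}=g_m-b_mv_m$, this gives
\[
 w_{m-1}=b_m-\frac{g_m}{v_m}=\varphi_m(w_m),\qquad
 \varphi_m'(w_m)=\frac1{(1-zw_m)^2}=\frac{v_{m+1}^2}{v_m^2}.
\]
By the chain rule, $\Phi_n'(w_n)=v_{n+1}^2/v_1^2$. Thus \eqref{eqn:flux} becomes \eqref{eqn:riccati}.

Finally, let $H^{(n)}$ be the compression of $H$ to the sites $m>n$. It involves only $(a_j)_{j>n}$, and
\[
 (g_m)_{m>n}=a_{n+1}g_n\,(H^{(n)}-z)^{-1}\delta_{n+1}.
\]
So $g_{n+1}/g_n$ depends only on $z$ and $(a_j)_{j>n}$, and the same is true of $w_n=b_{n+1}/(1-g_{n+1}/g_n)$.\qed

\subsection{The norm estimate and the proof of Lemma~\ref{lem:gap}}
Let $\xi=|b_0-b_1|\le b_+$ and $\tau=\E\xi$. Then $\tau>0$, because $a_0$ is not almost surely constant. The loss of norm in one step is a variance:
\begin{align}\label{eqn:variance}
 \Delta(f):=\|f\|^2-\|\Pi f\|^2=\|f\|^2-\|Sf\|^2
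 =\tfrac12\E\|f(\cdot+b_0)-f(\cdot+b_1)\|^2=\tfrac12\E\|f-f(\cdot+\xi)\|^2 .
\end{align}
Put $s=2/|z|$ and $r=s+b_+$.

\smallskip
\noindent$\bullet$ \textbf{A small loss forces small mass in $D_r$.} Let $\|f\|\le1$. For every $x\in\R$, Cauchy--Schwarz gives
\[
 \int_{x\le\re w<x+\xi}|f|^2=\int_{\re w\ge x}\big(|f(w)|^2-|f(w+\xi)|^2\big)\le2\|f-f(\cdot+\xi)\| .
\]
If $\xi>0$, then $D_r$ is covered by at most $2r/\xi+1\le3r/\xi$ such strips. Hence
\[
 \xi\int_{D_r}|f|^2\le6r\|f-f(\cdot+\xi)\|,
\]
which also holds if $\xi=0$. Taking expectations and using \eqref{eqn:variance} and $6\sqrt2<9$, we obtain
\begin{align}\label{eqn:disc}
 \int_{D_r}|f|^2\le\frac{9r}{\tau}\sqrt{\Delta(f)} .
\end{align}

\smallskip
\noindent$\bullet$ \textbf{The masses of $f$ and $\Pi f$ in $D_r$ control $\|Sf\|$.} If $|w|>s$, then $|z-w^{-1}|\ge|z|/2$, so $|\varphi(w)|\le s$. Since $\varphi$ is a bijection of the sphere, it follows that $\varphi(D_s)\supset\C\setminus D_s$. Therefore
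\[
 \int_{\C\setminus D_s}|Sf|^2\le\int_{\varphi(D_s)}|Sf|^2=\int_{D_s}|\Pi f|^2 .
\]
By Jensen's inequality, $\int_{D_s}|Sf|^2\le\E\int_{D_s}|f(\cdot+b_0)|^2\le\int_{D_r}|f|^2$. Adding the two bounds gives
\begin{align}\label{eqn:cover}
 \|Sf\|^2\le\int_{D_r}|f|^2+\int_{D_r}|\Pi f|^2 .
\end{align}

\smallskip
Now let $\|f\|=1$ and $\eps=1-\|\Pi^2f\|^2=\Delta(f)+\Delta(\Pi f)\in[0,1]$. Applying \eqref{eqn:disc} to both terms in \eqref{eqn:cover}, we get
\[
 1-\eps\le\|Sf\|^2\le\frac{18r}{\tau}\sqrt\eps .
\]
Since $\eps\le\sqrt\eps$ and $\tau\le r$, this implies $\sqrt\eps\ge\tau/(19r)$. As $r\le(2+b_+)/\min(|z|,1)$, the lemma holds with $c_1=\big(\tau/(19(2+b_+))\big)^2$.\qed

\begin{remark}
Near $E=0$ the rate in \eqref{eqn:green} is of order $E^2$, whereas the Lyapunov exponent is of order $E$ \cite[Theorem 14.6]{PF}. The weaker rate is enough for \eqref{eqn:upper}, and settling for it is what allows us to avoid any analysis of the phase.
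\end{remark}

\section{Lower Bound on the Quantum Dynamics}\label{sec:lower}

Since $H$ is in divergence form, the evolution conserves $\sum_n\psi_t(n)=1$. On the other hand, the time average of $\psi_t$ has small $\ell^2$ norm by Lemma~\ref{lem:low}. It must therefore be spread out.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By \eqref{eqn:g}, the time average is
\[
 f:=\frac1T\int_0^\infty e^{-t/T}\psi_t\,dt=\frac{g^{i/T}}{iT},\qquad\text{so that}\qquad f+iTHf=\delta_0 .
\]
By \eqref{eqn:H}, the sum $\sum_{|n|\le m}(Hf)_n$ telescopes, and it tends to $0$ as $m\to\infty$ because $f\in\ell^2$. Hence $\sum_n|f_n|\ge1$. By \eqref{eqn:energy} and Lemma~\ref{lem:low},
\[
 \|f\|^2=T^{-1}\im g_0^{i/T}\le(a_-T)^{-1/2}.
\]
Let $L=\sqrt{a_-T}/12\ge1$. There are at most $3L$ sites with $|n|\le L$, so $\sum_{|n|\le L}|f_n|\le\sqrt{3L}\,\|f\|\le\frac12$. Jensen's inequality gives $|f_n|^2\le P_T(n)$. Therefore, by Cauchy--Schwarz,
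\[
 \frac14\le\Big(\sum_{|n|>L}|f_n|\Big)^2\le M_T^q\sum_{|n|>L}|n|^{-q}\le C_q\,L^{1-q}M_T^q ,
\]
where $C_q$ depends only on $q>1$. This is \eqref{eqn:lower}.
\end{proof}

\section{Upper Bound on the Quantum Dynamics}\label{sec:upper}

We first bound the probability of being found beyond distance $L$, by splitting the energy axis at one point.

\begin{lemma}\label{lem:tail}
For all $T\ge2$ and all integers $L\ge1$,
\[
 \E\sum_{|n|>L}P_T(n)\lesssim\Big(\frac{\log T}{L}\Big)^{1/4}+\frac1T .
\]
\end{lemma}

\begin{proof}
Let $\eta=1/(2T)$, and define $\lambda>0$ by $c_0\lambda^2L=4\log T$. If $\lambda>1$, the claim follows from $\sum_nP_T(n)=1$. Otherwise, use \eqref{eqn:parseval}, with Lemma~\ref{lem:low} for $|E|\le\lambda$ and Theorem~\ref{thm:green} for $|E|>\lambda$:
\[
 \E\sum_{|n|>L}P_T(n)\lesssim\sqrt\lambda+\frac{e^{-c_0\lambda^2L}}{\eta}\int_\R\frac{dE}{d(E+i\eta)^2}.
\]
The integral equals $4a_+\eta^{-2}+\pi\eta^{-1}$. So the last term is $\lesssim T^3e^{-c_0\lambda^2L}=1/T$.
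\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $N=\lceil4K(q+1)T\log T\rceil$. By Lemma~\ref{lem:ballistic},
\[
 \sum_{|n|>N}|n|^qP_T(n)\le2e^{-N/(4KT)}\sum_{n\in\Z}|n|^qe^{-|n|/(4KT)}\lesssim T^{-(q+1)}\,T^{q+1}=1 .
\]
For $|n|\le N$ we have $|n|^q\le N^{q-1}|n|$, since $q\ge1$. Hence, by Lemma~\ref{lem:tail},
\[
 \E\sum_{|n|\le N}|n|^qP_T(n)\le N^{q-1}\sum_{L=0}^{N-1}\E\sum_{|n|>L}P_T(n)
 \lesssim N^{q-1}\Big(1+N^{3/4}(\log T)^{1/4}+\frac NT\Big).
\]
Since $N\lesssim T\log T$, the right side is $\lesssim T^{q-1/4}(\log T)^q$. This proves \eqref{eqn:upper}.
\end{proof}

\end{document}
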